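# Tractability and memory in games with Muller and ordered ω-regular objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of solving a game with several ω-regular objectives depends on how they are combined, and it has been determined one combination at a time. We give a general classification. For *every* class of Muller conditions, given as lists of sets or as Zielonka DAGs, games are solvable in polynomial time if and only if polynomial memory suffices for both players. They are in NP if and only if polynomial memory suffices for Player 1, and a refinement of memory characterizes each level of the polynomial hierarchy. The key result is unconditional: any condition that requires $2^v$ memory states can simulate an arbitrary satisfiability test on $v$ bits. The resulting lower bounds assume a non-uniform form of FPT ≠ W[P], or its analogues at higher levels. We also classify the threshold problem for all monotonic preorders given by monotone circuits and all classical types of objectives. In particular, three lexicographically ordered parity objectives already give a PSPACE-complete problem.

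## 1 Introduction

In reactive synthesis, a system and its environment play a game on a graph, and the specification usually has several parts. When these parts only concern events that occur infinitely often, every way of combining them is a *Muller condition*. Bruyère, Hautem and Raskin [6] studied the combinations that arise from a monotonic preorder on the objectives. They proved fixed parameter tractability for all such preorders. They also found a sufficient condition for polynomial time, which they call a compact embedding.

To illustrate what remained unexplained, consider some standard combinations. A conjunction of Büchi objectives is solvable in polynomial time and needs linear memory. A parity objective needs no memory and, by recent work, is solvable in polynomial time [12]. A conjunction of two parity objectives is coNP-complete, and Player 1 needs exponential memory [11]. For general Muller conditions the problem is PSPACE-complete, and both players need exponential memory [13, 19]. In each case tractability and small memory go together, but each hardness result has its own reduction.

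In this paper we ask which combinations of objectives are tractable. We show that the pattern above is a theorem.

**Contributions.** First, we prove a *dichotomy for Muller games* (Theorem 4). A class of conditions is solvable in polynomial time exactly when its memory requirements are polynomial. The class is arbitrary, and no closure property is needed. The proof has two ingredients.

1. Any finite game played on the branches of a Zielonka DAG, with a winner decided by a Boolean circuit, can be simulated by a Muller game of polynomial size (Theorem 6).
2. Consequently, every bit of memory required by a condition provides one bit of nondeterminism (Proposition 8).

Applied to truth tables, the dichotomy also tells exactly which Muller conditions admit single-exponential parameterized algorithms (Corollary 5).

Second, we *locate every class in the polynomial hierarchy* (Theorem 10). In particular, finite-memory strategies are the only reason for a class to be in NP, and every class in NP ∩ coNP is in P.

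Finally, we classify *monotonically ordered games* for the nine types of objectives of [6] (Theorems 12 and 13). Each half of the compact embedding condition turns out to be necessary for one type of objective.

The characterizations in Theorems 4, 10 and 12 rely on hypotheses stated in Section 2. The reductions behind them, and Theorem 13, do not.

**Related work.** Dziembowski, Jurdziński and Walukiewicz [13] determined the memory required by each Muller condition from its Zielonka tree [20]. Theorem 4 is the counterpart of their theorem for running time, and our strategies adapt theirs. Hunter and Dawar [19] classified *representations* of conditions. They showed that lists and Zielonka DAGs give PSPACE-complete problems when all conditions are allowed. We classify every subclass, in the spirit of Grohe's theorem for homomorphism problems [16].

Parameterized lower bounds for the families of all Muller or all Rabin conditions appear in [7, 9], and recent algorithms in [17]. Those lower bounds are stated under the Exponential Time Hypothesis. Refutations of that hypothesis were announced in 2026 (see [5]), and we do not use it.

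Bouyer et al. [4] introduced preorders given by circuits. Further hardness results for particular combinations are in [2, 11, 14, 15]. Arenas that evaluate a formula and then return to their start go back to Emerson and Jutla [14]. We also use Berkowitz's slice technique [3] and standard pairwise independent hashing.

**Structure of the paper.** Section 2 gives the definitions and known results. Section 3 proves the dichotomy. Section 4 treats the polynomial hierarchy. Section 5 is about ordered games.

## 2 Preliminaries

**Game structures.** A *game structure* $G=(V_1,V_2,E)$ is a finite directed graph without deadlocks, whose vertex set $V$ is split between players $\mathcal P_1$ and $\mathcal P_2$. Plays, strategies and classical objectives are as in [6]. All our games are determined. We write $\bar p=3-p$.

A *subgame* is a set of vertices each of which has a successor in the set. It is a *trap* for $\mathcal P_p$ if no edge leaves it from a vertex of $\mathcal P_p$. The set $\mathrm{Attr}_p(U)$ consists of the vertices from which $\mathcal P_p$ can force a visit to $U$.

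**Muller conditions.** A *condition* over a finite set $C$ of colors is a family $\mathcal F\subseteq 2^C$. The *owner* $o(X)$ of $X\subseteq C$ is 1 if $X\in\mathcal F$, and 2 otherwise. In an $\mathcal F$*-game*, each vertex $u$ carries a possibly empty set $\gamma(u)\subseteq C$. A play is won by the owner of the set $\mathrm{Inf}$ of colors seen infinitely often. Remark 9 treats games with exactly one color per vertex.

**Zielonka DAGs and memory.** The *children* of $X\subseteq C$ are the maximal subsets of $X$ whose owner differs from that of $X$. The *Zielonka DAG* $Z(\mathcal F)$ consists of the sets reachable from $C$ by taking children.

Let $D$ be a set of nodes closed under ancestors, and let $X\in D$. Put $m_p^D(X)=1$ if $X$ has no child in $D$. Otherwise, with $Y$ ranging over the children of $X$ in $D$, put
$$m_p^D(X)=\sum_Y m_p^D(Y)\ \text{ if } o(X)=p,\qquad m_p^D(X)=\max_Y m_p^D(Y)\ \text{ if } o(X)=\bar p .$$
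We omit $D$ when it contains all nodes. We set $m_p=m_p(C)$ and $m=\max(m_1,m_2)$.

The number $L$ of paths from $C$ to a leaf satisfies $L\le m_1m_2$. This follows by induction from $\sum_Y a_Yb_Y\le(\sum_Y a_Y)\max_Y b_Y$.

We write $|\mathcal F|\ge |C|+2$ for the length of the encoding of $\mathcal F$. We allow any encoding from which $Z(\mathcal F)$ is computable in polynomial time. The DAG itself and the truth table qualify. So does the list of the sets in $\mathcal F$, which is the encoding used in [6]. Indeed, by maximality, every child is either a listed set or a listed set with one color removed.

**Problem 1.** Let $\mathcal C$ be any set of encoded conditions. *Solving $\mathcal C$-games* means deciding, given $\mathcal F\in\mathcal C$, an $\mathcal F$-game and an initial vertex, whether $\mathcal P_1$ wins. Membership in $\mathcal C$ is a promise.

A quantity is *polynomial on* $\mathcal C$ if it is bounded by a fixed polynomial in $|\mathcal F|$ for all $\mathcal F\in\mathcal C$.

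**Example 2.** Take colors $a_i,b_i$ for $1\le i\le k$. Let $\mathcal P_2$ win if, for the least $i$ such that $\mathrm{Inf}$ meets $\{a_i,b_i\}$, it contains only one of these two colors. Let $X_i=\{a_j,b_j\mid j\ge i\}$. For $i\le k$, the children of $X_i$ are $X_i\setminus\{a_i\}$ and $X_i\setminus\{b_i\}$, and both have the single child $X_{i+1}$. The DAG has $3k+1$ nodes, with $m_1=2^k$ and $m_2=1$.

**Circuits.** The size of a circuit counts its inputs and gates. A *monotone* circuit uses only $\vee$, $\wedge$ and constants. By De Morgan's laws, every circuit can be rewritten at polynomial cost as a monotone circuit in its inputs and their negations.

The *arena* of a monotone circuit $\Gamma$ has an edge from each gate to each of its arguments. The $\vee$-gates belong to $\mathcal P_1$, the $\wedge$-gates to $\mathcal P_2$, and the play starts at the output. Call the value 1 *good* for $\mathcal P_1$ and the value 0 good for $\mathcal P_2$. If the value of $\Gamma$ under some assignment is good for a player, then he can force the play to an input or constant whose value is good for him.

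**Complexity assumptions.** Our main hypothesis says that circuit satisfiability is not solvable with size $2^{o(v)}\mathrm{poly}(s)$.

> **(H)** For every $c$ there is $\delta>0$ such that, for all large $v$, there is $s\ge v$ for which no circuit of size $2^{\delta v}s^c$ decides satisfiability of circuits with $v$ inputs and size $s$.

This is the non-uniform, almost-everywhere form of the characterization of FPT ≠ W[P] in [1]. It holds, for example, if for every $c$ there is $t$ such that $t$-Clique requires circuits of size $N^c$ on $N$ vertices for all large $N$. Since $s$ may be far larger than $v$, subexponential algorithms for 3-SAT do not by themselves contradict it. Remark 17 shows that (H) is exactly the assumption needed in Section 5.

For $j\ge1$, hypothesis **(H$_j$)** is obtained from (H) by two changes. The problem is the truth of $\forall x_j\exists x_{j-1}\cdots\varphi$, with $j$ blocks of $v$ bits and a circuit $\varphi$ of size $s$. The deciding circuit is a $\Sigma_j$*-circuit*, that is, it has $j$ blocks of extra inputs, quantified alternately and starting with $\exists$. Note that (H$_1$) implies (H).

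**Useful results on Muller games.**

**Theorem 3.**

1. Whenever $\mathcal P_p$ wins an $\mathcal F$-game, he wins with $m_p$ memory states, and some $\mathcal F$-game requires that many [13].
2. An $\mathcal F$-game reduces, in time polynomial in $L$, $|\mathcal F|$ and $|V|$, to a parity game with $L|V|$ vertices and at most $|C|+1$ priorities [13, 8].
3. Parity games are solvable in polynomial time (OpenAI, and Hajiaghayi and Mittal; see [12] for a proof). For games with $N$ vertices and at most $\log_2N$ priorities, this is already in [7].
4. Let $H$ be a subgame whose colors lie in $X$, and let $p=o(X)$. The following hold [20].
   - (a) $\mathcal P_p$ wins everywhere in $H$ if and only if, for each child $Y$ of $X$, he wins everywhere in $H\setminus\mathrm{Attr}_p(\{u\mid\gamma(u)\not\subseteq Y\})$. The attractor is taken in $H$.
   - (b) $\mathcal P_{\bar p}$ wins everywhere in $H$ if and only if there is a sequence $H=H_0\supsetneq\dots\supsetneq H_r=\emptyset$ with $H_{i+1}=H_i\setminus\mathrm{Attr}_{\bar p}(U_i)$, the attractor being taken in $H_i$. Here $U_i$ is a trap for $\mathcal P_p$ in $H_i$, its colors lie in one child of $X$, and $\mathcal P_{\bar p}$ wins everywhere in it.

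## 3 A complexity dichotomy for Muller games

We can now state the main result.

**Theorem 4.** Let $\mathcal C$ be any class of Muller conditions.

1. If $m_1$ and $m_2$ are polynomial on $\mathcal C$, then $\mathcal C$-games are solvable in polynomial time.
2. Otherwise, under (H), they are not solvable by circuits of size $m^{o(1)}(|\mathcal F|+|V|)^{O(1)}$, even if the circuits may depend on $\mathcal F$. In particular, they are not solvable in polynomial time.

A truth table has length about $2^{|C|}$. For this encoding we obtain the following statement, whose positive half needs only the algorithm of [7].

**Corollary 5.** Under (H), a class of Muller conditions is solvable in time $2^{O(|C|)}|V|^{O(1)}$ if and only if $2^{O(|C|)}$ memory states suffice for both players.

The proof of Theorem 4 rests on a simulation of finite games by Muller games, which we present first.

**Diagrams and branch games.** A *diagram* for $\mathcal F$ is a finite rooted DAG with at least one edge, whose nodes $t$ have labels $X_t\subseteq C$. The successors of $t$ must be labeled by pairwise distinct children of $X_t$. We write $o(t)$ for $o(X_t)$.

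A *branch* is a path from the root to a sink. A *referee* is a Boolean circuit $\lambda$ with one input per edge. We write $\lambda(\beta)$ for its value on the characteristic vector of a branch $\beta$.

In the *branch game*, the players build a branch from the root. At each node, the *opponent* of its owner chooses the successor. Player $\mathcal P_1$ wins the resulting branch $\beta$ if and only if $\lambda(\beta)=1$.

**Theorem 6.** From a diagram for $\mathcal F$ and a referee, one can compute in polynomial time an $\mathcal F$-game that has the same winner as the branch game.

The arena cannot store a branch, because there may be exponentially many. Instead, the winning condition will hold the players to one. We introduce a variable $z_e$ for each edge $e$. A branch $\beta=t_0\cdots t_h$ defines a partial assignment $\alpha_\beta$ on the edges $e=(t_i,u)$ that leave its nodes:

- if $u=t_{i+1}$, then $z_e$ has the value that is good for the owner of $u$;
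- otherwise, $z_e$ has the value that is good for the owner of $t_i$.

All other variables are unassigned. The next lemma says that a monotone circuit can recover the branch, whatever values they take.

**Lemma 7.** One can compute in polynomial time a monotone circuit $\Gamma$ such that $\Gamma(\alpha)=\lambda(\beta)$ for every branch $\beta$ and every total assignment $\alpha$ extending $\alpha_\beta$.

*Proof.* For an edge $e=(t,u)$, let $e'$ range over the other edges leaving $t$. Define
$$\mathrm{yes}_e=z_e,\quad \mathrm{no}_e=\bigvee_{e'}z_{e'}\qquad\text{if }o(u)=1,$$
$$\mathrm{yes}_e=\bigwedge_{e'}z_{e'},\quad \mathrm{no}_e=z_e\qquad\text{if }o(u)=2.$$
Suppose that $t$ lies on $\beta$. Among the edges leaving $t$, the edge of $\beta$ is the only one with value 1 in the first case, and the only one with value 0 in the second. Hence $\mathrm{yes}_e$ indicates whether $e$ lies on $\beta$, and $\mathrm{no}_e$ is its negation.

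At the root put $\mathrm{on}=1$ and $\mathrm{off}=0$. For an edge $e=(t,u)$ and a non-root node $u$, put
$$\mathrm{on}_e=\mathrm{on}_t\wedge\mathrm{yes}_e,\qquad \mathrm{off}_e=\mathrm{off}_t\vee\mathrm{no}_e,$$
$$\mathrm{on}_u=\bigvee_{e\text{ entering }u}\mathrm{on}_e,\qquad \mathrm{off}_u=\bigwedge_{e\text{ entering }u}\mathrm{off}_e .$$
By induction in topological order, $\mathrm{on}$ indicates membership in $\beta$ and $\mathrm{off}$ is its negation. Indeed, if $t$ is on $\beta$, we use the previous paragraph. If it is not, then $\mathrm{on}_e=0$ and $\mathrm{off}_e=1$ whatever the values of $\mathrm{yes}_e$ and $\mathrm{no}_e$.

Finally, write $\lambda$ as a monotone circuit in its inputs and their negations, and substitute $\mathrm{on}_e$ and $\mathrm{off}_e$ for them. ∎

*Proof of Theorem 6.* Take the arena of $\Gamma$. For $e=(t,u)$, the input $z_e$ carries the colors $X_u$ and has a single edge, back to the output. Each constant has a self-loop. It carries a label of the diagram owned by the player for whom the constant is good; such a label exists because the diagram has an edge. All other vertices are uncolored. A *round* is a passage from the output to an input.

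Let $\mathcal P_p$ have a winning strategy $\tau$ in the branch game. We show that he wins the $\mathcal F$-game.

He keeps in memory a branch $\beta=t_0\cdots t_h$ consistent with $\tau$. At the start of a round, he extends $\alpha_\beta$ by giving every unassigned variable the value that is bad for him. By Lemma 7, the value of $\Gamma$ is still good for him. He can therefore force either a good constant, which wins the play, or an input to which $\alpha_\beta$ itself gives a good value. For such an input $z_e$, with $e=(t_i,u)$, there are two cases.

- (a) $u=t_{i+1}$ and $o(u)=p$. He keeps $\beta$. We say that the round has *level* $i+1$.
- (b) $u\ne t_{i+1}$ and $o(t_i)=p$. He replaces $\beta$ by a branch that starts with $t_0\cdots t_iu$ and is consistent with $\tau$. One exists because his opponent chooses at $t_i$. The round has *level* $i$.

In both cases, a round of level $\ell$ has three properties: $o(t_\ell)=p$, the colors seen lie in $X_{t_\ell}$, and the prefix $t_0\cdots t_\ell$ is preserved.

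Suppose that there are infinitely many rounds, and let $\ell$ be the least level that occurs infinitely often. Eventually the prefix $t_0\cdots t_\ell$ is fixed. Its last label $X$ satisfies $o(X)=p$. Since labels decrease along branches, $\mathrm{Inf}\subseteq X$.

If case (a) occurs infinitely often at level $\ell$, then $\mathrm{Inf}=X$ and $\mathcal P_p$ wins.

Otherwise case (b) occurs infinitely often at level $\ell$. From some point on, only these rounds change $t_{\ell+1}$, so two consecutive ones show different children of $X$. Hence two distinct children $Y,Y'$ are shown infinitely often, and
$$Y\subsetneq Y\cup Y'\subseteq\mathrm{Inf}\subseteq X .$$
By the maximality of $Y$, we get $o(\mathrm{Inf})=p$. ∎

**From memory to nondeterminism.** We will need to number paths. Order the successors of each node of a DAG. Give an edge $(t,u)$ the weight equal to the total number of paths to a sink from the successors of $t$ that precede $u$. The paths from any fixed node to a sink then have total weights $0,1,2,\dots$, each value occurring once. We call this total weight the *rank* of the path. A circuit of polynomial size computes it from the characteristic vector of the path.

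**Proposition 8.** From $\mathcal F$, a player $\mathcal P_p$, and a circuit $\varphi$ with $v$ inputs, where $1\le v\le\log_2m_p$, one can compute in polynomial time an $\mathcal F$-game that $\mathcal P_p$ wins if and only if $\varphi$ is unsatisfiable.

*Proof.* In $Z(\mathcal F)$, at each non-leaf node owned by $\mathcal P_{\bar p}$, keep only one outgoing edge, to a child that maximizes $m_p$. The part reachable from $C$ is a diagram with exactly $m_p$ branches. All choices in its branch game belong to $\mathcal P_{\bar p}$.

Let the referee declare $\mathcal P_{\bar p}$ the winner when the last $v$ bits of the rank of the branch satisfy $\varphi$. Every assignment arises from some branch, so Theorem 6 gives the required game. ∎

**Proof of Theorem 4.** Part 1 follows from $L\le m_1m_2$ and items 2 and 3 of Theorem 3.

For Part 2, choose for each $i\ge1$ a condition $\mathcal F_i\in\mathcal C$ with $m(\mathcal F_i)\ge|\mathcal F_i|^i$. Put $v_i=\lfloor\log_2m(\mathcal F_i)\rfloor$. Then $v_i\to\infty$ and $|\mathcal F_i|=2^{o(v_i)}$.

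Suppose that circuits of the stated size exist, and compose them with the reduction of Proposition 8. For every $s\ge v_i$, we obtain circuits that decide satisfiability of circuits with $v_i$ inputs and size $s$. Their size is at most
$$m(\mathcal F_i)^{o(1)}\,(|\mathcal F_i|\,s)^c=2^{o(v_i)}s^c ,$$
where $c$ does not depend on $i$. This contradicts (H). ∎

**Remark 9.** Theorem 4 also holds if every vertex must carry exactly one color. For $c\in C$, let $D_c$ be the set of nodes that contain $c$. Induction on $X\ne\emptyset$ gives
$$m_p(X)\le\sum_{c\in X}m_p^{D_c}(X).$$
(If $\emptyset$ is a child of $X$, it is the only child, and $m_p(X)=1$.) So some $c$ satisfies $m_p^{D_c}(C)\ge m_p/|C|$. Carry out Proposition 8 inside $D_c$. Every label now contains $c$, so giving color $c$ to the uncolored vertices does not change $\mathrm{Inf}$. Replace each vertex with several colors by a path. The loss of a factor $|C|$ does not affect the proof of Theorem 4.

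## 4 Muller games in the polynomial hierarchy

We now locate the intractable classes. The relevant parameter is obtained by repeatedly deleting the nodes at which one of the players needs little memory.

Fix $j\ge1$, a player $p$ and an integer $B\ge1$. Put $p_j=p$ and $p_{i-1}=\bar p_i$. Let $D_0$ be the set of all nodes of $Z(\mathcal F)$, and for $1\le i\le j$ let
$$D_i=\{X\in D_{i-1}\mid m^{D_{i-1}}_{p_i}(X)\ge B\}.$$
These sets are closed under ancestors, because $m_p^D$ does not increase along edges. Let $m_p^{(j)}$ be the largest $B$ for which $D_j\neq\emptyset$. In particular, $m_p^{(1)}=m_p$.

**Theorem 10.** Let $\mathcal C$ be any class of Muller conditions and let $j\ge1$. If $m_1^{(j)}$ is polynomial on $\mathcal C$, then solving $\mathcal C$-games is in $\Sigma_j^{\mathrm P}$. Otherwise, under (H$_j$), it has no $\Sigma_j$-circuits of polynomial size. The same holds for $m_2^{(j)}$ and the complementary problem.

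Together with Theorem 4, the case $j=1$ gives the following.

**Corollary 11.** Under (H$_1$), solving $\mathcal C$-games is in NP (resp. coNP) if and only if polynomial memory suffices for $\mathcal P_1$ (resp. $\mathcal P_2$). If it is in NP ∩ coNP, then it is in P.

*Proof of Theorem 10.* By symmetry, take $p=1$.

*Upper bound.* Trying $B=1,2,\dots$, we find $B\le m_1^{(j)}+1$ with $D_j=\emptyset$. We prove the following by induction on $i\le j$.

> For a node $X\notin D_i$ and a game whose colors lie in $X$, the statement "$\mathcal P_{p_i}$ wins from $u$" is decidable in $\Sigma_i$-time polynomial in $B$, $|\mathcal F|$ and $|V|$.

The case $i=j$, $X=C$ is what we want, and the case $i=0$ is vacuous. Let $i\ge1$. If $X\notin D_{i-1}$, the statement is $\Pi_{i-1}$ by induction and determinacy. So assume $X\in D_{i-1}$, which gives $m_{p_i}^{D_{i-1}}(X)<B$.

A *claim* $(U,Y)$ consists of a nonempty subgame $U$ whose colors lie in the node $Y$. It asserts that $\mathcal P_{p_i}$ wins everywhere in $U$. The algorithm guesses a trap $W\ni u$ for the opponent and starts with the claim $(W,X)$. It expands each claim $(U,Y)$ with $Y\in D_{i-1}$ by item 4 of Theorem 3:

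- If $o(Y)=p_i$, part (a) gives at most one claim for each child of $Y$.
- Otherwise the algorithm guesses and checks a decomposition as in part (b). This gives claims at children of $Y$, with pairwise disjoint subgames.

The claims that contain a given vertex form a tree, which branches only at nodes owned by $\mathcal P_{p_i}$. The part of this tree within $D_{i-1}$ has depth at most $|C|$ and fewer than $B$ leaves. So there are polynomially many claims in total.

The unexpanded claims are at nodes outside $D_{i-1}$. There are none if $i=1$. If $i>1$, their conjunction is a $\Pi_{i-1}$ statement by induction. This completes the upper bound.

*Lower bound.* Let $B=m_1^{(j)}\ge2$ and $v=\lfloor\log_2B\rfloor$. We build a diagram with phases $j,j-1,\dots,1$.

Phase $i$ is a copy of $D_{i-1}$. At each of its non-sink nodes not owned by $\mathcal P_{p_i}$, we keep only one edge, to a child that maximizes $m_{p_i}^{D_{i-1}}$. For $i\ge2$, each sink of phase $i$ is identified with the copy of the same set in phase $i-1$. The root is $C$ in phase $j$, and unreachable nodes are discarded.

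Since $C\in D_j$, and the sinks of phase $i$ belong to $D_{i-1}$, each phase $i$ is entered at a node of $D_i$. From that node there are at least $B$ paths through the phase. The choice among them belongs to $\mathcal P_{\bar p_i}$ alone.

Let $x_i$ be the last $v$ bits of the rank of the path chosen in phase $i$. Given a circuit $\varphi$, let the referee output $\varphi(x_j,\dots,x_1)$. Then $\mathcal P_1$ wins the branch game if and only if $\forall x_j\exists x_{j-1}\cdots\varphi$ holds. Theorem 6 turns this game into an $\mathcal F$-game of size polynomial in $|\mathcal F|$ and $|\varphi|$.

If $m_1^{(j)}$ is not polynomial on $\mathcal C$, we apply this to conditions with $|\mathcal F|=2^{o(v)}$, as in the proof of Theorem 4. Polynomial-size $\Sigma_j$-circuits for $\mathcal C$-games would then contradict (H$_j$). ∎

## 5 Complexity of monotonically ordered games

We return to the threshold problem of [6]. The payoff of a play is the set $S\subseteq[n]=\{1,\dots,n\}$ of indices of the objectives $\Omega_1,\dots,\Omega_n$ that it satisfies. A monotonic preorder $\precsim$ and a threshold $\mu$ define a monotone Boolean function $f$, with $f(S)=1$ if and only if $\mu\precsim S$. The problem asks whether $\mathcal P_1$ can ensure a payoff $S$ with $f(S)=1$.

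We assume that $f$ is not constant and is given by a monotone circuit of size $|f|\ge n$. This covers the monotonic Boolean circuits of [4] and the antichains of [6]. The Zielonka DAG may now be exponentially larger than the input, so further arguments are needed.

We use three pieces of notation.

- $\mathrm{Max}(f)$ is the set of maximal $A\subseteq[n]$ with $f(A)=0$.
- $\mathrm{Res}(f)$ is the set of *residuals* $T\mapsto f(S\cup T)$, for $S\subseteq[n]$.
- $f^d(S)=1-f([n]\setminus S)$ is the *dual* of $f$.

**Theorem 12.** Assume (H), and let $\mathcal C$ be any set of such circuits. The threshold problem for $f\in\mathcal C$ is solvable in polynomial time if and only if the condition in Table 1 holds on $\mathcal C$.

| Objectives | Condition |
|---|---|
| Büchi | $\mathrm{Max}(f)$ can be listed in time polynomial in the size of $f$ |
| co-Büchi | $\mathrm{Max}(f^d)$ can be listed in time polynomial in the size of $f$ |
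| Reachability | as for Büchi, and $\mathrm{Res}(f)$ has polynomial size |
| Safety | as for co-Büchi, and $\mathrm{Res}(f^d)$ has polynomial size |
| Explicit Muller | always |

*Table 1. The tractable classes of ordered games.*

The numbers $|\mathrm{Max}(f^d)|$ and $|\mathrm{Max}(f)|$ are the sizes $s(n)$ and the least possible $s'(n)$ of [6]. A compact embedding asks that both be polynomial. Theorem 12 shows that the first bound is necessary for co-Büchi objectives and the second for Büchi objectives. Neither is needed for explicit Muller objectives. These do not fall under Theorem 4, because each of their colors occurs on a single vertex.

For the remaining types, the classification is unconditional and already holds for each fixed function.

**Theorem 13.** For each fixed non-constant monotone $f$, the threshold problem has the complexity given in Table 2.

| $f$ | Parity | Rabin | Streett | Muller |
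|---|---|---|---|---|
| one variable | P | NP-c. | coNP-c. | PSPACE-c. |
| disjunction of at least two variables | NP-c. | NP-c. | PSPACE-c. | PSPACE-c. |
| conjunction of at least two variables | coNP-c. | PSPACE-c. | coNP-c. | PSPACE-c. |
| any other function | PSPACE-c. | PSPACE-c. | PSPACE-c. | PSPACE-c. |

*Table 2. Complexity for a fixed preorder and threshold ("c." stands for complete).*

The lexicographic threshold $011$ gives $f=x\vee(y\wedge z)$. So three parity objectives suffice for PSPACE-hardness, whereas the reduction in [6] uses unboundedly many.

**Searching among maximal losing payoffs.** In the next three lemmas, sets are identified with their characteristic vectors.

**Lemma 14.** From $f$ and any Boolean circuit $\psi$ with $n$ inputs, one can compute in polynomial time a game structure and target sets $U_1,\dots,U_n$ with the following property. For both Büchi and reachability objectives, $\mathcal P_2$ wins if and only if $\psi(A)=1$ for some $A\in\mathrm{Max}(f)$.

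*Proof.* For $A\in\mathrm{Max}(f)$, we have $i\notin A$ if and only if $f(A\cup\{i\})=1$. So negated inputs can be replaced by copies of $f$ in which one input is set to 1. This gives a monotone circuit $\Gamma$ that agrees with $\psi$ on $\mathrm{Max}(f)$.

Take the arena of $\Gamma$ with the two players exchanged. Input $i$ belongs only to $U_i$ and returns to the output. The constants are absorbing. Constant 0 belongs to all targets, and constant 1 to none.

If $\Gamma(A)=1$ for some $A\in\mathrm{Max}(f)$, then in each round $\mathcal P_2$ forces an input in $A$ or the constant 1. The payoff is contained in $A$, so he wins.

Otherwise $\mathcal P_1$ cycles through the sets $A\in\mathrm{Max}(f)$. In each round he forces an input outside the current set $A$, or the constant 0. The payoff is contained in no $A$, so he wins. ∎

**Lemma 15.** Let $\mathcal A\subseteq\{0,1\}^K$ with $|\mathcal A|\ge2^{v+1}$. There are affine maps $h_0,\dots,h_v\colon\mathbb F_2^K\to\mathbb F_2^v$ such that every circuit $\varphi$ with $v$ inputs is satisfiable if and only if $\bigvee_i\varphi\circ h_i$ is true on some element of $\mathcal A$.

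*Proof.* The values of a random affine map are uniform and pairwise independent. By Chebyshev's inequality, a given point is outside the image of $\mathcal A$ with probability at most $2^v/|\mathcal A|\le1/2$. With $v+1$ independent maps, the expected number of points outside all the images is at most $1/2$. Hence some choice of maps covers $\{0,1\}^v$. ∎

**Searching among residuals.** Put $K=|\mathrm{Max}(f)|$ and
$$q(S)=\{A\in\mathrm{Max}(f)\mid S\not\subseteq A\}.$$
The map $q$ has three properties:

- $q(S\cup T)=q(S)\cup q(T)$;
- $f(S)=1$ if and only if $|q(S)|=K$;
- for $A\in\mathrm{Max}(f)$, we have $f(S\cup A)=1$ if and only if $A\in q(S)$.

It follows that the residuals of $f$ are in bijection with the values of $q$.

**Lemma 16.** From $\mathrm{Max}(f)$, an integer $w^*<K$ and a circuit $\psi$ with $K$ inputs, one can compute in polynomial time an ordered reachability game with the following property. Player $\mathcal P_1$ wins if and only if some $S$ satisfies $|q(S)|=w^*$ and $\psi(q(S))=1$.

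*Proof.* Let $\Gamma$ be a monotone circuit with inputs $y_A$, for $A\in\mathrm{Max}(f)$. The *test* $\Gamma$ is its arena, with absorbing inputs and constants. Input $y_A$ belongs exactly to the targets $U_i$ with $i\in A$. Constant 1 belongs to all targets, and constant 0 to none. Suppose that a play enters the test after visiting exactly the targets indexed by $S$, where $f(S)=0$. By the third property of $q$, player $\mathcal P_1$ wins from there if and only if $\Gamma(q(S))=1$.

Threshold functions have monotone circuits of polynomial size. On vectors of weight $w^*$, the negation of $y_A$ says that at least $w^*$ of the other inputs are true [3]. We can thus build a monotone circuit $\Gamma_\psi$ that agrees with $\psi$ on vectors of weight $w^*$. By conjoining a threshold function, we make it 0 on vectors of smaller weight.

The game has vertices $(i,w)$ for $0\le i\le n$ and $0\le w<K$, and it starts at $(0,0)$. At $(i-1,w)$, player $\mathcal P_1$ may move to $(i,w)$. Alternatively, he may announce an integer $a\ge0$ such that
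$$w'=w+|q(\{i\})|-a$$
lies in $[0,K)$. Player $\mathcal P_2$ then has two options.

- He *contests*, by moving to the test "at least $a$ of the inputs $y_A$ with $A\in q(\{i\})$ are true".
- He *accepts*. The play then visits a vertex that belongs only to $U_i$ and continues at $(i,w')$.

From $(n,w)$, the play enters the test $\Gamma_\psi$ if $w=w^*$, and the constant test 0 otherwise.

Let $R$ index the targets visited so far. Call an announcement *true* if $|q(R)\cap q(\{i\})|\ge a$. As long as all announcements are true, the identity
$$|q(R\cup\{i\})|=|q(R)|+|q(\{i\})|-|q(R)\cap q(\{i\})|$$
shows that $|q(R)|\le w<K$. In particular $f(R)=0$, so the tests work as described.

If a suitable $S$ exists, $\mathcal P_1$ selects its elements and always announces the exact size of the intersection. Then $w=|q(R)|\le w^*$ throughout, and he wins every test.

Conversely, suppose that $\mathcal P_1$ has a winning strategy. Let $\mathcal P_2$ contest exactly the first false announcement. Such a contest would win for $\mathcal P_2$, so all announcements are true. The play must then reach $(n,w^*)$ with $\Gamma_\psi(q(R))=1$. Since $|q(R)|\le w^*$, this forces $|q(R)|=w^*$ and $\psi(q(R))=1$. ∎

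**Proof of Theorem 12.** The co-Büchi and safety cases follow from the Büchi and reachability cases by exchanging the players and replacing $f$ by $f^d$.

For explicit Muller objectives with families $\mathcal F_1,\dots,\mathcal F_n$, we have $f(\emptyset)=0$. So the winning sets of vertices are the sets $F\in\bigcup_i\mathcal F_i$ with $f(\{i\mid F\in\mathcal F_i\})=1$. They form a single explicit Muller objective, which is solvable in polynomial time [18].

*Sufficiency.* With Büchi objectives, $\mathcal P_1$ must visit $\bigcup_{i\notin A}U_i$ infinitely often for every $A\in\mathrm{Max}(f)$. This generalized Büchi game is solvable in polynomial time [10]. With reachability objectives, we record $q(R)$ in the vertices, where $R$ indexes the visited targets. This gives a reachability game with at most $|V|\cdot|\mathrm{Res}(f)|$ reachable vertices.

*Necessity.* Suppose that the Büchi or the reachability problem is solvable in polynomial time.

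Apply Lemma 15 to $\mathcal A=\mathrm{Max}(f)$, with $v=\lfloor\log_2K\rfloor-1$, and then apply Lemma 14. This decides satisfiability of circuits with $v$ inputs and size $s$ by circuits of size $(|f|s)^{O(1)}$. As in the proof of Theorem 4, (H) implies that $K$ is polynomial on $\mathcal C$.

The same algorithm lists $\mathrm{Max}(f)$. Suppose that $A_1,\dots,A_r$ have been found. By Lemma 14, we can ask whether some $A\in\mathrm{Max}(f)$ differs from all of them and contains a given set $S$. If the answer is negative for $S=\emptyset$, the list is complete. Otherwise, we add elements to $S$ one at a time, keeping those for which the answer stays positive. This ends with a new member of $\mathrm{Max}(f)$.

Finally, consider the reachability case. Only one value of $q$ has size $K$. So for some $w^*<K$, the set $\mathcal A$ of values of $q$ of size $w^*$ has at least $(|\mathrm{Res}(f)|-1)/K$ elements. Lemmas 15 and 16 then decide satisfiability on $\lfloor\log_2|\mathcal A|\rfloor-1$ inputs by circuits of size $(|f|Ks)^{O(1)}$. Since $K$ is polynomial, (H) implies that $|\mathcal A|$ is polynomial, and hence so is $|\mathrm{Res}(f)|$. ∎

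**Remark 17.** The proof shows that, under (H), polynomial-size circuits for a class of ordered Büchi games force $|\mathrm{Max}(f)|$ to be polynomial. This statement is in fact *equivalent* to (H).

Suppose that (H) fails with constant $c$. For each $t$, choose $v_t\ge t^2$ such that satisfiability on $v_t$ inputs has circuits of size $2^{v_t/t}s^c$ for all $s\ge v_t$. Let $f_t$ be a disjunction of $t$ conjunctions over disjoint sets of $N=2^{\lfloor v_t/t\rfloor}$ variables. Then $|\mathrm{Max}(f_t)|=N^t$ is not polynomial in $|f_t|=O(tN)$.

The classical algorithm for generalized Büchi games [10] has at most $|V|$ rounds. Each round searches for $A\in\mathrm{Max}(f_t)$ such that the attractor of $\bigcup_{i\notin A}U_i$ misses some remaining vertex. Such an $A$ is described by at most $v_t$ bits, so $O(v_t)$ satisfiability tests find it. Each test has circuits of size $2Ns^c$, with $s$ polynomial in $|V|$ and $|f_t|$. The class $\{f_t\}$ therefore has circuits of polynomial size.

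**Proof of Theorem 13.** All the problems are in PSPACE [4]. A parity objective is both a Rabin and a Streett objective. Rabin objectives are closed under union, and Streett objectives under intersection.

We may repeat objectives and use trivial ones, so hardness transfers to $f$ from any function obtained by identifying variables or fixing them to constants. The NP and coNP entries now follow from [11, 14]. The Muller column follows from [19], and the entry P from Theorem 3.

It remains to prove PSPACE-hardness for parity objectives in the last row. The other open entries follow from this: two Streett objectives under a disjunction express $x\vee(y\wedge z)$ over parity objectives, and dually for Rabin objectives.

*Reduction to three variables.* Suppose that $f$ is neither a conjunction nor a disjunction. It then has two distinct minimal true sets $T,T'$ with $|T|\ge2$. Set all variables outside $T\cup T'$ to 0.

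- If $T\cap T'=\emptyset$, identify the variables of $T'$ with $x$, and split $T$ into two nonempty groups $y,z$. We obtain $x\vee(y\wedge z)$.
- Otherwise, identify $T\cap T'$, $T\setminus T'$ and $T'\setminus T$ with $x$, $y$ and $z$. We obtain either $x\wedge(y\vee z)$ or majority.

The function $x\wedge(y\vee z)$ is dual to $x\vee(y\wedge z)$, and parity objectives are closed under complement. So it suffices to treat a function $g$ that is true on $011$, $101$, $110$ and false on $001$, $010$.

*The condition.* Consider a quantified formula with $r$ pairs of quantifiers $\forall\exists$, each quantifier binding one bit. Put $d=4r+1$, and use the colors $(i,b)$ with $1\le i\le3$ and $0\le b<d$. The $i$-th priority of a vertex is the least $b$ such that it carries $(i,b)$, or $d$ if there is none. Objective $i$ asks that the least $i$-th priority seen infinitely often be even. Combining the three objectives by $g$ defines a Muller condition.

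For $a\in\{0,\dots,d\}^3$, let $X(a)=\{(i,b)\mid a_i\le b<d\}$. Bit $i$ of its payoff is 1 if and only if $a_i$ is even. Incrementing a coordinate $a_i<d$ removes one color and flips bit $i$. Whenever this flip changes the value of $g$, the new set is a child of $X(a)$.

*The diagram.* Start at $X(1,0,0)$, whose payoff is $011$, and perform $r$ stages of the following form.

1. At payoff $011$, player $\mathcal P_2$ chooses $i\in\{2,3\}$ and flips bit $i$. The payoff becomes $001$ or $010$.
2. Player $\mathcal P_1$ then chooses between two sequences of flips: bit $i$ alone, or bit 1, bit 1 again, and bit $i$. Both lead back to payoff $011$.

Every flip changes the value of $g$, and every choice is made by the opponent of the owner of the current set. A stage has at most four flips, so no coordinate exceeds $d$. A node of the diagram records the stage, the position within the stage, and $a$. There are polynomially many nodes.

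The referee reads the $2r$ binary choices from the edges and evaluates the formula on them. By Theorem 6, we obtain in polynomial time a game that $\mathcal P_1$ wins if and only if the quantified formula is true. ∎

## 6 Conclusion

We have shown that the memory requirements of a class of Muller conditions determine its complexity, from polynomial time through every level of the polynomial hierarchy. We have also determined which monotonic preorders given by monotone circuits are tractable for each classical type of objective.

Two questions remain open. For Emerson–Lei formulas whose Zielonka DAG is exponentially larger than the formula, Corollary 5 settles single-exponential solvability. We characterize polynomial-time solvability only in the monotone cases of Section 5. It would also be interesting to know whether memory determines complexity for ω-regular objectives that are not Muller conditions.

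## References

1. K. Abrahamson, R. Downey, M. Fellows. Fixed-parameter tractability and completeness IV: On completeness for W[P] and PSPACE analogues. *Ann. Pure Appl. Logic* 73, 1995.
2. R. Alur, S. La Torre, P. Madhusudan. Playing games with boxes and diamonds. CONCUR 2003.
3. S. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.
4. P. Bouyer, R. Brenguier, N. Markey, M. Ummels. Concurrent games with ordered objectives. FoSSaCS 2012.
5. J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch (MIT Hardness Group). ETH is dead, long live SH. arXiv:2611.02650, 2026.
6. V. Bruyère, Q. Hautem, J.-F. Raskin. Parameterized complexity of games with monotonically ordered ω-regular objectives. CONCUR 2018; arXiv:1707.05968.
7. C. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasi-polynomial time. *SIAM J. Comput.* 51, 2022.
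8. A. Casares, T. Colcombet, N. Fijalkow, K. Lehtinen. From Muller to parity and Rabin automata: Optimal transformations preserving (history) determinism. *TheoretiCS*, 2024.
9. A. Casares, M. Pilipczuk, M. Pilipczuk, U. Souza, K. S. Thejaswini. Simple and tight complexity lower bounds for solving Rabin games. SOSA 2024.
10. K. Chatterjee, W. Dvořák, M. Henzinger, V. Loitzenbauer. Conditionally optimal algorithms for generalized Büchi games. MFCS 2016.
11. K. Chatterjee, T. Henzinger, N. Piterman. Generalized parity games. FoSSaCS 2007.
12. C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
13. S. Dziembowski, M. Jurdziński, I. Walukiewicz. How much memory is needed to win infinite games? LICS 1997.
14. E. A. Emerson, C. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Comput.* 29, 1999.
15. N. Fijalkow, F. Horn. The surprizing complexity of generalized reachability games. arXiv:1010.2420, 2010.
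16. M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *J. ACM* 54, 2007.
17. D. Hausmann, M. Jurdziński, N. Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.
18. F. Horn. Explicit Muller games are PTIME. FSTTCS 2008.
19. P. Hunter, A. Dawar. Complexity bounds for regular games. MFCS 2005.
20. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoret. Comput. Sci.* 200, 1998.
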